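\documentclass[a4paper,oneside]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathfrak{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\df}{\mathcal{D}}
\newcommand{\dep}{\mathord{=}}
\newcommand{\most}{\mathsf{Most}}
\newcommand{\mostf}{\mathsf{Most}_{\mathrm{f}}}
\newcommand{\rc}{\mathsf{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\pp}{\mathrm{PP}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}[1]{\overline{#1}}

\begin{document}

\title{A short proof that dependence logic with a majority quantifier captures the counting hierarchy}
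\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Durand, Ebbing, Kontinen and Vollmer that, on finite structures, dependence logic with a majority quantifier is as expressive as second-order logic with second-order majority quantifiers. The equivalence is derived from the definitions alone, and it rests on a single counting identity for finite linear orders. As in the original work, Kontinen's theorem then shows that both logics capture the counting hierarchy.
\end{abstract}

\section{Introduction}

We consider the logic $\df(\M)$, which Durand, Ebbing, Kontinen and Vollmer \cite{DEKV} obtained by adding a majority quantifier to V\"a\"an\"anen's dependence logic $\df$ \cite{Vaananen}. Its formulas are evaluated on sets of assignments, and $\M x\,\phi$ asks that $\phi$ hold for at least half of the ways of choosing a value of $x$ for each assignment. The main theorem of \cite{DEKV} states that, for sentences over finite structures,
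\[ \df(\M)=\SO(\most)=\SO(\mostf). \]
The last two logics extend second-order logic by majority quantifiers over relations and over functions, respectively. Kontinen \cite{Kontinen} had shown earlier that $\SO(\most)$ captures the counting hierarchy $\ch$, so $\df(\M)$ does too.

There are two obstacles to translating $\SO(\most)$ into $\df(\M)$. The latter logic has no classical negation, and its quantifier counts functions instead of relations. The proof in \cite{DEKV}, the only earlier one we know of, has the following ingredients:
\begin{enumerate}
\item a prenex form for $\SO(\most)$ over built-in $<$, $+$ and $\times$, imported from the characterization of the levels of $\ch$ \cite{Kontinen,KN};
\item the definability of second-order Rescher quantifiers, imported from \cite{Kontinen};
\item a proof of $\SO(\most)=\SO(\mostf)$ using initial segments of relations;
\item a padding lemma that defines exactly $\lceil n^{n^k}/2\rceil-2^{n^k-1}$ dummy functions on a domain of size $n$, with different constructions for even and odd $n$;
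\item a Skolem normal form, rewritten so that each quantified function occurs with only one tuple of arguments.
\end{enumerate}

We replace the first four by one induction. Reversing the order of the domain reverses the lexicographic order of functions. So the upper half of all functions is first-order definable, whatever the parity of $n$. To compare two sets, we add a copy of the first to this half, remove a copy of the second, and ask whether at least half of all functions remain. The negation of a comparison is again a comparison, and existential, universal and majority quantifiers are all special cases. Hence this one step removes both obstacles, without arithmetic or machines. The fifth ingredient is also unnecessary: the team is a table of the quantified functions, and any value can be looked up in it.

Several ideas come from earlier work. Comparing two counts by complementing one of them is standard in the study of $\pp$ (see, e.g., \cite{FFK}). Majority was used to simulate other quantifiers by Lange \cite{Lange} on ordered words, and by Kontinen \cite{Kontinen} in second-order logic. Pairing functions by an involution of their values occurs in the padding lemma of \cite{DEKV}, and the prefix $\forall\tu x\,\exists\cdots\M\cdots$ of our final translation is taken from that paper. Our lookup clause adapts the guards used in translating existential second-order logic into $\df$ \cite{Vaananen}. What is new is the direct proof of the normal form, Proposition~\ref{nf}, and the shorter route to the theorem that it allows.

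Section~2 contains the definitions. Section~3 proves the counting identity and the normal form, and Section~4 gives the translations to and from $\df(\M)$.

\section{Preliminaries}

Vocabularies are finite, and every structure $\mA$ has a finite nonempty domain $A$. For logics, $L\le L'$ means that every sentence of $L$ has an equivalent in $L'$, and $L=L'$ means that this holds in both directions.

\subsection{Dependence Logic}

The formulas of $\df$ are built with $\wedge,\vee,\exists,\forall$ from first-order literals, dependence atoms $\dep(t_1,\ldots,t_m)$ and negated dependence atoms. A \emph{team} $X$ is a set of assignments into $A$ with a common finite domain of variables. We write $s(a/y)$ for the result of setting the value of $y$ in $s$ to $a$. For $F\colon X\to A$ put
\[ X(F/y)=\{s(F(s)/y): s\in X\},\qquad X(A/y)=\{s(a/y): s\in X,\ a\in A\}. \]

\begin{definition}[\cite{Vaananen}]\label{sem}
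Let the domain of $X$ contain the free variables of the formula in question. In $\mA$, the team $X$ satisfies
\begin{enumerate}
\item a first-order literal, if every $s\in X$ does;
\item $\dep(t_1,\ldots,t_m)$, if any two members of $X$ that agree on $t_1,\ldots,t_{m-1}$ agree on $t_m$ (the atom $\dep()$ always holds);
\item a negated dependence atom, if $X=\emptyset$;
\item $\phi\wedge\psi$, if it satisfies both conjuncts;
\item $\phi\vee\psi$, if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$;
\item $\exists y\,\phi$, if $X(F/y)$ satisfies $\phi$ for some $F\colon X\to A$;
\item $\forall y\,\phi$, if $X(A/y)$ satisfies $\phi$.
\end{enumerate}
We write $\mA\models_X\phi$ for satisfaction. A sentence is true if the team $\{\emptyset\}$ satisfies it.
\end{definition}

By clauses 1, 4 and 5, a quantifier-free formula without dependence atoms is \emph{flat}: a team satisfies it iff each of its members does.

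\subsection{The Majority Quantifier}

\begin{definition}[\cite{DEKV}]
The logic $\df(\M)$ has the additional quantifier $\M$. We have $\mA\models_X\M y\,\phi$ iff $\mA\models_{X(F/y)}\phi$ for at least half of the functions $F\colon X\to A$.
\end{definition}

\subsection{Second-order Quantifiers and the Counting Hierarchy}

Second-order logic $\SO$ has individual, relation and function variables. It is convenient to allow arity $0$. For a variable $V$ of any sort, let $\#_V\phi$ be the number of values of $V$ that satisfy $\phi$, all other symbols being fixed.

\begin{definition}[\cite{Kontinen,DEKV}]
Let $Y$ be a relation variable and $g$ a function variable, both of arity $k\ge1$. On a domain of size $n$,
\[ \most^k Y\,\phi\iff \#_Y\phi\ge 2^{n^k}/2,\qquad
   \mostf^k g\,\phi\iff \#_g\phi\ge n^{n^k}/2. \]
Adding these quantifiers to $\SO$, for all $k$, gives $\SO(\most)$ and $\SO(\mostf)$, respectively.
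\end{definition}

We treat all of these quantifiers as instances of the Rescher quantifier.

\begin{definition}
The logic $\SO(\rc)$ is the closure of the first-order formulas, possibly with free second-order variables, under $\neg$, $\wedge$ and the quantifier
\[ \rc V(\phi,\psi)\iff \#_V\phi\ge\#_V\psi, \]
where $V$ is a variable of any sort.
\end{definition}

The formula $\rc V(\phi,\top)$ expresses $\forall V\phi$, and $\rc V(\phi,\neg\phi)$ says that at least half of the values of $V$ satisfy $\phi$. Therefore
\begin{equation}\label{trivial}
\SO(\most)\le\SO(\rc)\qquad\text{and}\qquad\SO(\mostf)\le\SO(\rc).
\end{equation}

The counting hierarchy $\ch$ is the union of the classes $\mathrm{C}_0\mathrm{P}=\mathrm{P}$ and $\mathrm{C}_{i+1}\mathrm{P}=\pp^{\mathrm{C}_i\mathrm{P}}$.

\begin{theorem}[\cite{Kontinen}]\label{kontinen}
An isomorphism-closed class of finite structures is definable in $\SO(\most)$ iff the set of its encodings belongs to $\ch$.
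\end{theorem}

Kontinen uses strict majority, which is the dual $\neg\most^kY\neg$ of the quantifier above and so gives the same logic. Theorem~\ref{kontinen} plays no part in our proof that the logics are equivalent. It serves only to restate the outcome in terms of $\ch$.

\section{Majority over Functions and Relations}

In this section we bring $\SO(\rc)$ into a prenex form that uses only one of the two kinds of majority quantifier. We start with the counting identity.

\begin{lemma}\label{mirror}
Let $\Omega$ be a finite linear order and $g\mapsto g^*$ its order-reversing bijection. Let $P,P'\subseteq\{g: g<g^*\}$. Then $|P|\ge|P'|$ iff at least half of all $g\in\Omega$ satisfy
\[ g\in P\ \vee\ (g\ge g^*\wedge g^*\notin P'). \]
\end{lemma}

\begin{proof}
Identify $\Omega$ with $\{1,\ldots,N\}$, so that $g^*=N+1-g$. The set $\{g:g\ge g^*\}$ has $\lceil N/2\rceil$ elements. It is disjoint from $P$ and contains every $g$ with $g^*\in P'$. So the condition has exactly
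\[ \lceil N/2\rceil+|P|-|P'| \]
solutions, and this integer is at least $N/2$ iff $|P|\ge|P'|$.
\end{proof}

\begin{proposition}\label{nf}
Let $\Q$ be either $\most$ or $\mostf$. Every sentence $\Phi$ of $\SO(\rc)$ is equivalent to one of the form
\[ \exists h_1\exists h_2\,\Q^kg_1\cdots\Q^kg_l\ \theta, \]
where $h_1,h_2$ are $k$-ary function variables and $\theta$ is first-order.
\end{proposition}

\begin{proof}
We view the values of each variable of $\Phi$ as relations, identifying a function with its graph and an element with its singleton. Fix $k\ge2$ larger than the arities of all these relations. Every variable introduced below is new.

\medskip\noindent\emph{The order.}
Write $u\le v$ for $h_1(u,v,\ldots,v)=u$, and $\rho(u)$ for $h_2(u,\ldots,u)$. Let the first-order formula $\ord$ say that $|A|\ge2$, that $\le$ is a linear order, and that $\rho$ is strictly decreasing. Suitable $h_1,h_2$ exist whenever $|A|\ge2$: order $A$ and let $h_1$ take the minimum. We assume $\ord$ until the last step of the proof. Then $\rho$ is the order-reversing bijection of $A$, and it swaps the least element $\zero$ and the greatest element $\one$.

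Let $\Omega$ be the set over which $\Q^k$ ranges. For $\mostf$ it consists of all functions $A^k\to A$. For $\most$ we regard it as the set of all characteristic functions $A^k\to\{\zero,\one\}$. In either case $g(\tu x)=y$ is a first-order condition. Order $A^k$, and then $\Omega$, lexicographically. The order-reversing bijection of $\Omega$ is $g^*=\rho\circ g$, and $g\ge g^*$ is the first-order condition
\[ \forall\tu x\,\bigl((\forall\tu y<\tu x\ \ g(\tu y)=g^*(\tu y))\rightarrow g(\tu x)\ge g^*(\tu x)\bigr). \]

The \emph{code} of a relation $B\subseteq A^r$, $r<k$, is the function that is $\one$ on $B\times\{\one\}^{k-r}$ and $\zero$ elsewhere. Let $e$ be the function that is $\one$ at $(\one,\zero,\ldots,\zero)$ and $\zero$ elsewhere. This tuple ends in $\zero$, so $e$ is not a code. Both $e$ and all codes take the value $\zero$ at the least tuple, so they lie in $\{g\in\Omega:g<g^*\}$.

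\medskip\noindent\emph{The induction.}
Call a formula \emph{positive} if it is built from first-order formulas by $\wedge$, $\vee$ and $\Q^k$. Call a condition \emph{good} if both it and its negation are expressed by positive formulas. We show that every subformula of $\Phi$ is good. First-order formulas are good, and Boolean combinations of good conditions are good by De Morgan's laws. It remains to treat $\rc V(\phi,\psi)$ for good $\phi$ and $\psi$.

Let $C_\phi$ be the set of codes of those values of $V$ that satisfy $\phi$, so that $|C_\phi|=\#_V\phi$. The condition $g\in C_\phi$ is good. Indeed, it is first-order to say that $g$ codes a value of $V$, and that value is then defined by $g(\tu x,\one,\ldots,\one)=\one$. Substituting this definition for $V$ in a positive formula changes only its first-order parts, so the formula stays positive. (If $V$ is a function or individual variable, first unnest terms so that $V$ occurs only in atoms $V(\tu u)=w$ or $V=w$.) The same argument applies with $g^*$ in place of $g$, and with $\psi$ in place of $\phi$.

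Now $\rc V(\phi,\psi)$ says that $|C_\phi|\ge|C_\psi|$, and its negation says that $|C_\psi|\ge|C_\phi\cup\{e\}|$. Lemma~\ref{mirror} gives
\begin{align*}
\rc V(\phi,\psi)&\iff \Q^kg\,\bigl(g\in C_\phi\vee(g\ge g^*\wedge g^*\notin C_\psi)\bigr),\\
\neg\rc V(\phi,\psi)&\iff \Q^kg\,\bigl(g\in C_\psi\vee(g\ge g^*\wedge g^*\notin C_\phi\wedge g^*\ne e)\bigr).
\end{align*}
In both lines $\Q^k$ is applied to a good condition, so both right-hand sides can be written as positive formulas. This completes the induction.

\medskip\noindent\emph{The prefix.}
Let $\Phi^+$ be a positive formula equivalent to $\Phi$ under $\ord$. There are finitely many one-element structures up to isomorphism, so some first-order sentence $\eta$ defines the class of one-element models of $\Phi$. On all structures, $\Phi$ is then equivalent to
\[ \exists h_1\exists h_2\,\bigl(\eta\vee(\ord\wedge\Phi^+)\bigr). \]
Rename bound variables apart and pull the quantifiers $\Q^k$ out of the parentheses by the rules
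\[ \alpha\wedge\Q^kg\,\beta\equiv\Q^kg\,(\alpha\wedge\beta),\qquad
   \alpha\vee\Q^kg\,\beta\equiv\Q^kg\,(\alpha\vee\beta), \]
where $g$ is not free in $\alpha$. These hold for either truth value of $\alpha$, because $\Q^kg\,\top$ is true and $\Q^kg\,\bot$ is false.
\end{proof}

\section{$\df(\M)=\SO(\most)$}

It remains to pass between team semantics and ordinary semantics. One direction only transcribes the definition of satisfaction, as in \cite{Vaananen,DEKV}.

\begin{lemma}\label{upper}
$\df(\M)\le\SO(\rc)$.
\end{lemma}

\begin{proof}
Let $\phi\in\df(\M)$ have its free variables among the distinct variables $\tu x$. A first-order formula $\sigma(\tu x)$, possibly with second-order parameters, defines a team $X$ with domain $\tu x$. By recursion on $\phi$, for all $\tu x$ and $\sigma$ at once, we construct a formula $\phi[\sigma]$ of $\SO(\rc)$ expressing $\mA\models_X\phi$. For a sentence $\phi$ we then take $\tu x$ empty and $\sigma=\top$.

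Clauses 1--3 of Definition~\ref{sem} are first-order statements about $\sigma$. For the connectives, take new relation variables $Y,Z$ and put
\begin{align*}
(\phi\wedge\psi)[\sigma]&:=\phi[\sigma]\wedge\psi[\sigma],\\
(\phi\vee\psi)[\sigma]&:=\exists Y\exists Z\,\bigl(\forall\tu x\,(\sigma\leftrightarrow(Y\tu x\vee Z\tu x))\wedge\phi[Y\tu x]\wedge\psi[Z\tu x]\bigr).
\end{align*}
For a quantifier binding $y$, take new variables $y'$ and $f$, where $f$ is a function variable of arity $|\tu x|$. Let $\tu x'$ be $\tu x$ with $y$, if it occurs, replaced by $y'$. Then $\exists y'\sigma(\tu x')$ defines $X(A/y)$, and
\[ \sigma_f:=\exists y'\,\bigl(\sigma(\tu x')\wedge y=f(\tu x')\bigr) \]
defines $X(F/y)$, where $F(s)=f(s(\tu x))$. Each $F\colon X\to A$ arises in this way from the same positive number of functions $f$. So we may put
\begin{align*}
(\forall y\,\phi)[\sigma]&:=\phi[\exists y'\sigma(\tu x')],\\
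(\exists y\,\phi)[\sigma]&:=\exists f\,\phi[\sigma_f],\\
(\M y\,\phi)[\sigma]&:=\rc f\,(\phi[\sigma_f],\neg\phi[\sigma_f]).\qedhere
\end{align*}
\end{proof}

For the converse we store the quantified functions as columns of a team.

\begin{lemma}\label{lower}
$\SO(\rc)\le\df(\M)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{nf} it suffices to translate a sentence
\begin{equation}\label{source}
\exists f_1\exists f_2\,\mostf^kf_3\cdots\mostf^kf_p\ \theta
\end{equation}
with all $f_i$ of arity $k$ and $\theta$ first-order. Put $\theta$ in prenex form. Then, working from the innermost terms outwards, name each term $f_i(\tu t)$ by a new variable, existentially quantified at the end of the prefix. This brings $\theta$ into the form
\begin{equation}\label{matrix}
K_1v_1\cdots K_mv_m\,\Bigl(\alpha\wedge\bigwedge_j f_{i_j}(\tu t_j)=w_j\Bigr).
\end{equation}
Here $K_i\in\{\exists,\forall\}$, the $w_j$ are among the distinct variables $v_1,\ldots,v_m$, and $\alpha$ is quantifier-free and in negation normal form. No $f_i$ occurs in $\alpha$ or in the tuples of terms $\tu t_j$.

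Take new variables $\tu x=x_1,\ldots,x_k$ and $z_1,\ldots,z_p$. We claim that \eqref{source} is equivalent to
\begin{equation}\label{target}
\forall\tu x\,\exists z_1\exists z_2\,\M z_3\cdots\M z_p\ \theta',
\end{equation}
where
\[ \theta':=K_1v_1\cdots K_mv_m\,\Bigl(\bigwedge_{i:\,K_i=\exists}\dep(v_1,\ldots,v_i)\ \wedge\ \alpha\ \wedge\ \bigwedge_j\,(\tu x\ne\tu t_j\vee z_{i_j}=w_j)\Bigr) \]
and $\tu x\ne\tu t_j$ is the disjunction of the $k$ componentwise inequalities.

After $\forall\tu x$ in \eqref{target}, the team has exactly one assignment, or \emph{row}, for each $\tu a\in A^k$. This stays true as the $z_i$ are added. Hence the functions $F$ available for $z_i$ correspond one-to-one to the functions $f_i\colon A^k\to A$, and $\exists z_i$ and $\M z_i$ act exactly as $\exists f_i$ and $\mostf^kf_i$. So fix $f_1,\ldots,f_p$, and let $T$ be the team in which row $\tu a$ has $\tu x=\tu a$ and $z_i=f_i(\tu a)$. We need only show that $\mA\models_T\theta'$ iff $(\mA,f_1,\ldots,f_p)\models\theta$.

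Evaluate the prefix of $\theta'$ starting from $T$. No variable is overwritten, and every assignment met on the way extends to one in the final team. Thus the final team satisfies the dependence atoms iff each existential $v_i$ is chosen as a function $S_i(v_1,\ldots,v_{i-1})$, independently of the row. For such choices the final team is
\[ \{s\cup s': s\in T,\ s'\in Y\}, \]
where $Y$ consists of all assignments to $v_1,\ldots,v_m$ that obey the functions $S_i$.

Each $s'\in Y$ is paired with every row. Exactly one row makes $\tu x\ne\tu t_j$ false, and in that row $z_{i_j}$ has the value $f_{i_j}(\tu t_j)$. By flatness, the other conjuncts of $\theta'$ therefore hold in the final team iff every $s'\in Y$ satisfies the quantifier-free part of \eqref{matrix}. This says that the $S_i$ are Skolem functions for \eqref{matrix}, and such functions exist iff $\theta$ is true.
\end{proof}

\begin{theorem}[\cite{DEKV}]
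For sentences over finite structures, $\df(\M)=\SO(\most)=\SO(\mostf)$. Consequently $\df(\M)$ captures $\ch$.
\end{theorem}

\begin{proof}
All three logics equal $\SO(\rc)$: the first by Lemmas~\ref{upper} and~\ref{lower}, and the other two by \eqref{trivial} and Proposition~\ref{nf}. The last assertion follows from Theorem~\ref{kontinen}.
\end{proof}

\section{Conclusion and Open Questions}

The equivalence of $\df(\M)$ and $\SO(\most)$ needs only a guessed linear order, its reversal, and the count $\lceil N/2\rceil+|P|-|P'|$. The translations are effective and apply to all finite structures, ordered or not. In particular, they give a purely syntactic way to form the classical negation of a $\df(\M)$-sentence.

Our argument does not settle the two questions about $\df(\M)$ raised in \cite{DEKV}. The first asks for the strength of the logic without dependence atoms. In Lemma~\ref{lower} these atoms have a single task, which is to keep first-order witnesses independent of the row. Can $\M$ take over that task? The second is the conjecture that open formulas define the downward closed team properties in $\ch$. Lemma~\ref{lower} relies on having exactly one row for each tuple in $A^k$, so starting from an arbitrary team would require a further idea.

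\end{document}
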